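\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz-cd}
\usepackage{enumitem}

\newtheoremstyle{preview}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, preview}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\theoremstyle{preview}
\newtheorem*{preview-theorem}{Preview}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
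\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{{\textup{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rlp}[1]{{#1}^{\square}}
\newcommand{\llp}[1]{{}^{\square}{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Cofibrant generation from the right}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise cofibrantly generated weak factorisation systems by closure properties of their right class. A class of morphisms in a locally presentable category is defined by the right lifting property against a set if and only if it is accessible and closed under pullbacks and transfinite cocompositions. Neither a lifting property nor a factorisation is assumed. The generating set is extracted from a long tower by means of the Erd\H{o}s--Rado theorem, and the proof takes place in ZFC. The same method characterises the right classes of accessible weak factorisation systems.

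As a consequence, combinatorial model structures are axiomatised in terms of fibrations and weak equivalences, with no lifting axiom. We also characterise the right classes of cotorsion pairs generated by a set. Examples show that towers of arbitrary length are needed and that our bound on the size of the generators is optimal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A class that is defined by a set of conditions can often be recognised from the operations under which it is closed. The prototype is Birkhoff's theorem on varieties. Locally presentable categories have two basic theorems of this kind. The small-orthogonality classes are the classes of objects closed under limits and $\lambda$-directed colimits for some $\lambda$, and the small-injectivity classes are the accessible, accessibly embedded classes closed under products \cite[Theorems 1.39, 2.48 and 4.8]{AR}. In both cases the defining set is produced by the proof.

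In homotopy theory the corresponding notion is that of a \emph{cofibrantly generated} weak factorisation system. By Quillen's small object argument \cite{Qui}, a set $\I$ of morphisms in a locally presentable category gives a weak factorisation system $(\cof(\I), \rlp{\I})$. Here $\rlp{\I}$ is the class of morphisms with the right lifting property against $\I$. One would like to recognise these systems without knowing $\I$, and one can try to do so from either side.

On the left, closure properties are not enough. Embeddings of posets form an accessible class that is closed under pushouts, transfinite compositions, and retracts, but they are not cofibrantly generated \cite{AHRT}. For suitable classes, Lieberman, Rosick\'y, and Vasey identified the missing ingredient as model-theoretic stability \cite{LRV}. Cox, Kamsma, and Rosick\'y then treated all classes closed under pushouts and transfinite compositions \cite{CKR}. Such a class is cellularly generated exactly when it is almost everywhere quasieffective, which is a condition on restrictions of morphisms to elementary submodels of the universe of sets.

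The present paper solves the problem on the right, where closure properties turn out to be enough. The class $\rlp{\I}$ is accessible, and it is closed under pullbacks and under \emph{transfinite cocompositions}, that is, limits of smooth towers. We prove the converse.

The existing tools do not give this. The theorem on injectivity classes can be applied in the category of morphisms, but the conditions that it produces are weaker than lifting properties. They say that part of a lifting problem can be solved, provided that a larger configuration is present in the base. Conditions of this type are familiar from ideal approximation theory \cite{FGHT}, and they need not define the right class of any weak factorisation system. The dual of the small object argument is not available either, because locally presentable categories lack the required cosmall objects (compare \cite{CR}, where Vop\v{e}nka's principle is used to study fibrant generation). The closest result that we know of is the Beck theorem of Bourke and Garner \cite{BG}. It recognises \emph{algebraic} weak factorisation systems, and its input is a monadic category of structured morphisms with an associative composition law. We are given only a class of morphisms.

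\textbf{Main results.} A class of morphisms of $\K$ is called \emph{accessible} if it forms an accessible and accessibly embedded full subcategory of the category of morphisms $\K^2$. The following is our main theorem. The full statement also bounds the size of the generators.
\begin{preview-theorem}[Theorem \ref{main}]
Let $\RR$ be a class of morphisms in a locally presentable category. Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The class $\RR$ is the right class of a cofibrantly generated weak factorisation system.
\item The class $\RR$ is accessible and closed under pullbacks and transfinite cocompositions.
\end{enumerate}
\end{preview-theorem}
The idea of the proof is as follows. Accessibility gives a functorial way of replacing a morphism by one in $\RR$, but the left factor of this replacement has no lifting property. We iterate the replacement to get a very long tower, whose composite is in $\RR$ by assumption. A small object that maps to the limit of this tower gives a diagram of small objects, indexed by finite sets of stages. We make this diagram homogeneous, by the method that Morley used for omitting types \cite{Mor}. The result is a semi-cosimplicial object, and its colimit is the generator that we are looking for.

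The argument only uses the replacement, so it also applies to the accessible weak factorisation systems of \cite{Ros}.
\begin{preview-theorem}[Theorem \ref{accessible}]
Let $\RR$ be a class of morphisms in a locally presentable category. Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The class $\RR$ is the right class of an accessible weak factorisation system.
\item The class $\RR$ has an accessible replacement and is closed under transfinite cocompositions.
\end{enumerate}
\end{preview-theorem}
Smith's theorem \cite{Bek} builds a model structure from weak equivalences and a given set of generating cofibrations. Our main theorem yields a recognition theorem in which no set is given and no lifting property is mentioned.
\begin{preview-theorem}[Theorem \ref{model}]
Two classes $\W$ and $\F$ in a locally presentable category are the weak equivalences and the fibrations of a combinatorial model structure if and only if:
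\begin{enumerate}[label=(\arabic*)]
\item $\W$ has the $2$-out-of-$3$ property;
\item $\F$ and $\F \cap \W$ are closed under pullbacks and transfinite cocompositions;
\item every morphism factors as a morphism in $\W$ followed by one in $\F$;
\item $\W$ and $\F$ are accessible.
\end{enumerate}
\end{preview-theorem}
For modules we obtain a converse to the dual of Eklof's lemma. It describes the classes $\Ss^\perp$, for $\Ss$ a set, by closure properties (Theorem \ref{cotorsion}).

\textbf{Overview.} Section \ref{sec:prelim} contains the categorical and set-theoretical preliminaries. In Section \ref{sec:main} we state the main theorem and then prove it in several steps, of which Lemma \ref{coalgebra-lemma} is the central one. Section \ref{sec:accessible} deals with accessible weak factorisation systems, and Section \ref{sec:applications} with model categories and cotorsion pairs. In Section \ref{sec:examples} we give two examples that show the sharpness of the main theorem.

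\section{Preliminaries}
\label{sec:prelim}

\subsection{Categorical preliminaries}
Our reference for locally presentable categories is \cite{AR}. The letter $\lambda$ always denotes a regular cardinal. If $\K$ is locally $\lambda$-presentable then so is $\K^2$. We call a morphism \emph{$\lambda$-presentable} if it is $\lambda$-presentable as an object of $\K^2$, which means that its domain and codomain are $\lambda$-presentable. Classes of objects or morphisms are understood to be closed under isomorphism.

For a class $\X$ of morphisms, $\rlp{\X}$ and $\llp{\X}$ are the classes of morphisms with the right and the left lifting property against $\X$. A \emph{weak factorisation system} is a pair $(\M, \RR)$ with $\RR = \rlp{\M}$ and $\M = \llp{\RR}$, such that every morphism factors as one in $\M$ followed by one in $\RR$. We write $\cell(\X)$ for the class of transfinite compositions of pushouts of morphisms in $\X$, and $\cof(\X)$ for the class of their retracts.
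\begin{fact}[small object argument, see \cite{Bek}]
\label{soa}
If $\I$ is a set of morphisms in a locally presentable category then $(\cof(\I), \rlp{\I})$ is a weak factorisation system.
\end{fact}
The weak factorisation systems of this form are called \emph{cofibrantly generated}.
\begin{definition}
A \emph{smooth tower} of length $\gamma$ consists of objects $(X_\alpha)_{\alpha \leq \gamma}$ and compatible morphisms $X_\beta \to X_\alpha$ for $\alpha \leq \beta$, such that $X_\delta = \lim_{\alpha < \delta} X_\alpha$ for all limit ordinals $\delta \leq \gamma$. Its \emph{links} are the morphisms $X_{\alpha+1} \to X_\alpha$. The morphism $X_\gamma \to X_0$ is the \emph{transfinite cocomposition} of the links. We allow $\gamma = 0$.

A class of morphisms is \emph{cocellularly closed} if it is closed under pullbacks and transfinite cocompositions.
\end{definition}
So a class is cocellularly closed in $\K$ when it is cellularly closed in $\K^\op$, in the sense of \cite{CKR}.
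\begin{lemma}
\label{cocellular-facts}
Let $\K$ be a complete category.
\begin{enumerate}[label=(\roman*)]
\item Every class of the form $\rlp{\X}$ is cocellularly closed.
\item Every cocellularly closed class is closed under products in $\K^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is standard. For (ii), given $(p_i: X_i \to Y_i)_{i < \gamma}$, set $P_\alpha = \prod_{i < \alpha} X_i \times \prod_{\alpha \leq i < \gamma} Y_i$. This is a smooth tower. The link $P_{\alpha+1} \to P_\alpha$ is a pullback of $p_\alpha$, and $P_\gamma \to P_0$ is $\prod_i p_i$.
\end{proof}
\begin{definition}
Let $\K$ be locally $\lambda$-presentable. A morphism $m: X \to Y$ is \emph{$\lambda$-pure} if, whenever $m a = b u$ for a $\lambda$-presentable morphism $u$, the morphism $a$ factors through $u$. A class of objects is \emph{$\lambda$-closed} if it is closed under $\lambda$-directed colimits and $\lambda$-pure subobjects.

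An object $X$ is \emph{injective} to $u: G \to H$ if every morphism $G \to X$ factors through $u$. A \emph{$\lambda$-injectivity class} is the class of objects injective to all members of some set of $\lambda$-presentable morphisms.
\end{definition}
These terms are applied to classes of morphisms by viewing them as classes of objects of $\K^2$. A $\lambda$-closed class is closed under retracts, because split monomorphisms are $\lambda$-pure. It is also $\lambda'$-closed for every regular $\lambda' \geq \lambda$.
\begin{fact}
\label{purity-facts}
Let $\K$ be locally $\lambda$-presentable.
\begin{enumerate}[label=(\roman*)]
\item A class of objects is a $\lambda$-injectivity class if and only if it is $\lambda$-closed and closed under products \cite[Theorem 2.2]{RAB}.
\item A full subcategory is accessible and accessibly embedded if and only if it is $\lambda'$-closed for some regular $\lambda' \geq \lambda$ \cite[Corollary 2.36]{AR}.
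\item The $\lambda$-pure morphisms are exactly the $\lambda$-directed colimits in $\K^2$ of split monomorphisms \cite[Proposition 2.30]{AR}.
\end{enumerate}
\end{fact}
By (ii), a class of morphisms is accessible if and only if it is $\lambda$-closed for all sufficiently large $\lambda$. In particular, the intersection of two accessible classes is accessible.
\begin{definition}
\label{replacement}
A \emph{functorial factorisation} $(L, E, R)$ consists of a functor $E: \K^2 \to \K$ and a factorisation
\[
A \xrightarrow{Lf} Ef \xrightarrow{Rf} B
\]
of each $f: A \to B$, natural in $f$. It is \emph{accessible} if $E$ preserves $\lambda$-directed colimits for some $\lambda$.
\begin{itemize}
\item An \emph{algebra structure} on $f$ is a morphism $t: Ef \to A$ with $t \circ Lf = \id_A$ and $f t = Rf$.
\item A \emph{coalgebra structure} on $f$ is a morphism $s: B \to Ef$ with $s f = Lf$ and $Rf \circ s = \id_B$.
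\end{itemize}
We call $(L, E, R)$ a \emph{replacement} for a class $\RR$ if $Rf \in \RR$ for all $f$ and $\RR$ is exactly the class of morphisms that admit an algebra structure.
\end{definition}
We stress that nothing is required of the morphisms $Lf$. The following observation is standard, see \cite[Remark 3.2]{Ros}.
\begin{lemma}
\label{canonical-lift}
Let $s$ be a coalgebra structure on $f$ and let $t$ be an algebra structure on $r$. Then $d = t \circ E(u,v) \circ s$ is a diagonal for any commutative square $(u,v): f \to r$.
\end{lemma}
\begin{proof}
We have $d f = t \circ E(u,v) \circ Lf = t \circ Lr \circ u = u$ and $r d = Rr \circ E(u,v) \circ s = v \circ Rf \circ s = v$.
\end{proof}

\subsection{Set-theoretical preliminaries}
We work in ZFC. We write $[\theta]^{<\omega}$ for the set of finite subsets of $\theta$. Recall that $\beth_0(\kappa) = \kappa$ and $\beth_{n+1}(\kappa) = 2^{\beth_n(\kappa)}$.
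\begin{fact}[Erd\H{o}s--Rado \cite{ER}]
\label{erdos-rado}
Let $\kappa$ be an infinite cardinal and $n < \omega$. If the $(n+1)$-element subsets of a set of cardinality $> \beth_n(\kappa)$ are coloured with at most $\kappa$ colours, then there is a subset of cardinality $\kappa^+$ all of whose $(n+1)$-element subsets have the same colour.
\end{fact}
The next lemma is the combinatorial part of Morley's omitting types theorem \cite{Mor}. We include the short proof.
\begin{lemma}
\label{morley}
Let $\mu$ be an infinite cardinal, let $\theta = \beth_{\mu^+}$, and let $c$ be a colouring of $[\theta]^{<\omega}$ with at most $\mu$ colours. Then there are colours $(\tau_n)_{n < \omega}$ and infinite sets $H_n \subseteq \theta$ such that $c(w) = \tau_k$ whenever $w \subseteq H_n$ and $|w| = k \leq n$.
\end{lemma}
\begin{proof}
Call $H \subseteq \theta$ \emph{$n$-good} if $c(w) = \tau_{|w|}$ for all $w \subseteq H$ with $|w| \leq n$. We choose the $\tau_n$ recursively, so that for every $\alpha < \mu^+$ there is an $n$-good set of cardinality at least $\beth_\alpha$. Let $\tau_0 = c(\emptyset)$. Given $\tau_0, \dots, \tau_n$ and $\mu \leq \alpha < \mu^+$, take an $n$-good set of cardinality at least $\beth_{\alpha + \omega}$. By Fact \ref{erdos-rado} it has a subset of cardinality $\beth_\alpha$ whose $(n+1)$-element subsets all have the same colour. As $\mu^+$ is regular, one colour arises in this way for unboundedly many $\alpha$. Let $\tau_{n+1}$ be that colour.
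\end{proof}

\section{Right classes of cofibrantly generated weak factorisation systems}
\label{sec:main}

\begin{theorem}
\label{main}
Let $\lambda$ be an uncountable regular cardinal and let $\RR$ be a class of morphisms in a locally $\lambda$-presentable category $\K$. Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a set $\I$ of $\lambda$-presentable morphisms such that $\RR = \rlp{\I}$.
\item The class $\RR$ is $\lambda$-closed and cocellularly closed.
\end{enumerate}
Consequently, a class of morphisms in a locally presentable category is the right class of a cofibrantly generated weak factorisation system if and only if it is accessible and cocellularly closed.
\end{theorem}
\begin{proof}
A morphism has the right lifting property against $i: A \to B$ if and only if it is injective to $(i, \id_B): i \to \id_B$ in $\K^2$. So (i) $\Rightarrow$ (ii) follows from Fact \ref{purity-facts}(i) and Lemma \ref{cocellular-facts}(i). The implication (ii) $\Rightarrow$ (i) takes up the rest of this section and is completed in Proposition \ref{hard-direction}. The last statement follows by taking $\lambda$ large enough and using Facts \ref{soa} and \ref{purity-facts}(ii).
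\end{proof}
\begin{remark}
\label{main-remarks}
Some comments on Theorem \ref{main} are in order.
\begin{enumerate}[label=(\arabic*)]
\item The theorem says that $\M \mapsto \rlp{\M}$ is a bijection from the cofibrantly generated classes to the accessible cocellularly closed classes. In (ii), the class $\llp{\RR}$ is even cellularly generated by its $\lambda$-presentable members, by \cite[Theorem B.1]{MRV}.
\item If $\K$ is locally finitely presentable and $\RR$ is $\aleph_0$-closed and cocellularly closed, then the theorem applies with $\lambda = \aleph_1$. So $\RR$ is defined by countably presentable morphisms. Finitely presentable ones need not suffice, see Theorem \ref{finite-generators}.
\item The length of the towers cannot be bounded independently of $\K$, see Theorem \ref{long-towers}.
\end{enumerate}
\end{remark}
The theorem can be restated in the style of Birkhoff's theorem.
\begin{corollary}
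Let $\lambda$ and $\K$ be as in Theorem \ref{main} and let $\X$ be any class of morphisms. A morphism has the right lifting property against all $\lambda$-presentable members of $\llp{\X}$ if and only if it lies in the closure of $\X$ under pullbacks, transfinite cocompositions, $\lambda$-directed colimits, and $\lambda$-pure subobjects.
\end{corollary}
\begin{proof}
Let $\J$ be a representative set of the $\lambda$-presentable members of $\llp{\X}$. Then $\rlp{\J}$ contains $\X$ and is closed under the four operations. Any class with these two properties is of the form $\rlp{\I}$ for a set $\I$ of $\lambda$-presentable morphisms. Necessarily $\I \subseteq \llp{\X}$, and so $\rlp{\J} \subseteq \rlp{\I}$.
\end{proof}
We start the proof of the hard direction by constructing a replacement.
\begin{lemma}
\label{replacement-exists}
Let $\K$ be locally $\lambda$-presentable and let $\RR$ be a $\lambda$-injectivity class in $\K^2$ that is closed under pullbacks. Then $\RR$ has a replacement $(L, E, R)$ such that $E$ preserves $\lambda$-directed colimits.
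\end{lemma}
\begin{proof}
Let $\Ss$ be a set of $\lambda$-presentable morphisms of $\K^2$ that defines $\RR$. We run the small object argument in $\K^2$. For an object $f$ of $\K^2$, let $f \to T_1 f$ be the pushout of the coproduct $\coprod_{u \in \Ss} \coprod_{\dom u \to f} u$ along the evident morphism to $f$. Iterate this $\lambda$ times, taking colimits at limit stages. The result is a functor $T: \K^2 \to \K^2$ with a natural transformation $\eta_f: f \to Tf$. As each $\dom u$ is $\lambda$-presentable, $T$ preserves $\lambda$-directed colimits and $Tf \in \RR$. As $\eta_f \in \cell(\Ss)$, the morphism $\eta_r$ has a retraction for every $r \in \RR$.

For $f: A \to B$, let $Rf: Ef \to B$ be the pullback of $Tf$ along the codomain component of $\eta_f$, and let $Lf$ be the induced morphism.
\[\begin{tikzcd}
A \arrow[r, "Lf"] \arrow[dr, "f"'] & Ef \arrow[r] \arrow[d, "Rf"] & \dom Tf \arrow[d, "Tf"] \\
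& B \arrow[r] & \cod Tf
\end{tikzcd}\]
Then $Rf \in \RR$. The functor $E$ preserves $\lambda$-directed colimits, because they commute with pullbacks in $\K$ \cite[Proposition 1.59]{AR}.

The morphism $\eta_f$ factors through $(Lf, \id_B): f \to Rf$. So if $f \in \RR$ then $(Lf, \id_B)$ has a retraction. This retraction has the form $(t, \id_B)$, and $t$ is an algebra structure on $f$. Conversely, an algebra structure makes $f$ a retract of $Rf$, and so $f \in \RR$.
\end{proof}
The next lemma is the heart of the paper. The tower in it resembles the terminal sequence of an endofunctor \cite{Wor}, but its links are different and it does not in general converge.
\begin{lemma}
\label{coalgebra-lemma}
Let $\lambda$ be uncountable and let $\D$ be locally $\lambda$-presentable. Let $F: \D \to \D$ preserve $\lambda$-directed colimits and let $\varepsilon: F \to \mathrm{Id}$ be a natural transformation. Consider the smooth tower in which $U_0$ is the terminal object, $U_{\alpha+1} = F U_\alpha$, and the links are the morphisms $\varepsilon_{U_\alpha}$. Then there is a cardinal $\theta$ with the following property. Every $\lambda$-presentable object $Y$ that has a morphism to $U_\theta$ has a morphism to a $\lambda$-presentable object $Z$ for which $\varepsilon_Z$ is a split epimorphism.
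\end{lemma}
\begin{proof}
Let $\A$ be a small full subcategory of $\D$ representing the $\lambda$-presentable objects. Let $\mu$ be an infinite cardinal that bounds the total number of morphisms $X \to X'$ and $X \to FX'$ with $X, X' \in \A$. Set $\theta = \beth_{\mu^+}$. We write $\pi_{\beta, \alpha}: U_\beta \to U_\alpha$ for the morphisms of the tower. Let $Y \in \A$ and $y: Y \to U_\theta$ be given.

\textbf{A diagram indexed by finite sets.} For a non-empty finite $w \subseteq \theta$ we put $m(w) = \min w$ and $w^- = w \setminus \{m(w)\}$. We also put $m(\emptyset) = \theta$. We construct:
\begin{itemize}
\item a functor from the poset $([\theta]^{<\omega}, \subseteq)$ to $\A$, with objects $Y_w$ and morphisms $Y_{v,w}: Y_v \to Y_w$, where $Y_\emptyset = Y$;
\item morphisms $y_w: Y_w \to U_{m(w)}$, where $y_\emptyset = y$;
\item morphisms $s_w: Y_{w^-} \to F Y_w$ for non-empty $w$.
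\end{itemize}
They will satisfy the following equations.
\begin{enumerate}[label=(E\arabic*)]
\item $y_w \circ Y_{v,w} = \pi_{m(v), m(w)} \circ y_v$ for $v \subseteq w$.
\item $F(y_w) \circ s_w = \pi_{m(w^-), m(w)+1} \circ y_{w^-}$.
\item $\varepsilon_{Y_w} \circ s_w = Y_{w^-, w}$.
\item $s_w \circ Y_{v^-, w^-} = F(Y_{v,w}) \circ s_v$ for non-empty $v \subseteq w$ with $m(v) = m(w)$.
\end{enumerate}
Equation (E2) makes sense because $F U_{m(w)} = U_{m(w)+1}$ and $m(w) + 1 \leq m(w^-)$.

The construction is by induction on $|w|$. Let $w$ be non-empty, suppose that everything is defined for the proper subsets of $w$, and put $\beta = m(w)$. The comma category $\A / U_\beta$ is $\lambda$-filtered, and $U_\beta$ is the colimit of the objects $X$ for $(x: X \to U_\beta)$ in $\A / U_\beta$ \cite[Proposition 1.22]{AR}. Hence $F U_\beta$ is the $\lambda$-filtered colimit of the objects $FX$.

By (E1), the morphisms $\pi_{m(v), \beta} \circ y_v$ for $v \subsetneq w$ form a finite diagram in $\A / U_\beta$. Choose a cocone for it, with vertex $x: X \to U_\beta$ and legs $e_v: Y_v \to X$. As $Y_{w^-}$ is $\lambda$-presentable, after passing to a later object of $\A / U_\beta$ we can assume that there is $s: Y_{w^-} \to FX$ with
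\[
F(x) \circ s = \pi_{m(w^-), \beta+1} \circ y_{w^-}.
\]
By naturality of $\varepsilon$, and because $\varepsilon_{U_\beta} = \pi_{\beta+1, \beta}$, we get
\[
x \circ \varepsilon_X \circ s = \pi_{\beta+1, \beta} \circ F(x) \circ s = \pi_{m(w^-), \beta} \circ y_{w^-} = x \circ e_{w^-}.
\]
For $v \subsetneq w$ with $m(v) = \beta$, the induction hypothesis for (E1) and (E2) gives
\[
F(x) \circ s \circ Y_{v^-, w^-} = \pi_{m(v^-), \beta+1} \circ y_{v^-} = F(y_v) \circ s_v = F(x) \circ F(e_v) \circ s_v.
\]
These are finitely many pairs of morphisms with $\lambda$-presentable domains, and each pair becomes equal in the relevant colimit. So there is a morphism $k: (X, x) \to (X', x')$ in $\A / U_\beta$ such that $k \circ \varepsilon_X \circ s = k \circ e_{w^-}$ and $F(k) \circ s \circ Y_{v^-, w^-} = F(k e_v) \circ s_v$ for all $v$ as above. We set $Y_w = X'$, $y_w = x'$, $Y_{v,w} = k e_v$, and $s_w = F(k) \circ s$. Then (E1)--(E4) hold.

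\textbf{Making the diagram homogeneous.} From here on we only use (E3) and (E4). We identify $n < \omega$ with $\{0, \dots, n-1\}$. For $w \subseteq \theta$ of size $n$, let $\iota: n \to w$ be the increasing enumeration. Colour $w$ by the finite family consisting of the objects $Y_{\iota[a]}$ for $a \subseteq n$, the morphisms $Y_{\iota[a], \iota[b]}$ for $a \subseteq b \subseteq n$, and the morphisms $s_{\iota[b]}$ for $\emptyset \neq b \subseteq n$. There are at most $\mu$ colours. Take $(\tau_n)_{n < \omega}$ and $(H_n)_{n < \omega}$ as in Lemma \ref{morley}. Call an $n$-element set $w$ \emph{standard} if each of its subsets $v$ has colour $\tau_{|v|}$. Standard sets of every size $n$ exist inside $H_n$, and subsets of standard sets are standard.

Let $\Delta$ be the category of finite ordinals, including $0$, and strictly increasing maps. For a standard $w$ of size $n$ with enumeration $\iota$, and for $d: k \to n$ in $\Delta$, define
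\[
X_n = Y_w, \qquad X_d = Y_{\iota[d[k]], w}: X_k \to X_n.
\]
For a standard $w$ of size $n+1$ define $\sigma_n = s_w: X_n \to F X_{n+1}$. All of these are part of the colour of $w$, so they do not depend on the choice of $w$. By computing inside one standard set we see that $X: \Delta \to \A$ is a functor. Also $X_0 = Y$.

Let $\delta_n: n \to n+1$ be the map $i \mapsto i+1$. For $d: k \to n$, let $d^+: k+1 \to n+1$ be given by $d^+(0) = 0$ and $d^+(i+1) = d(i) + 1$. Applied to a standard set of size $n+1$, equations (E3) and (E4) say that
\begin{equation}
\label{eq:natural}
\varepsilon_{X_{n+1}} \circ \sigma_n = X_{\delta_n} \qquad \text{and} \qquad \sigma_n \circ X_d = F(X_{d^+}) \circ \sigma_k.
\end{equation}

\textbf{Taking the colimit.} Let $Z$ be the colimit of $X$ in $\D$, with coprojections $z_n: X_n \to Z$. Since $\Delta$ is countable and $\lambda$ is uncountable, $Z$ is $\lambda$-presentable. The morphisms $F(z_{n+1}) \circ \sigma_n: X_n \to FZ$ form a cocone, because for $d: k \to n$ we have by \eqref{eq:natural} that
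\[
F(z_{n+1}) \circ \sigma_n \circ X_d = F(z_{n+1} \circ X_{d^+}) \circ \sigma_k = F(z_{k+1}) \circ \sigma_k.
\]
Let $\sigma: Z \to FZ$ be the induced morphism. For every $n$ we have
\[
\varepsilon_Z \circ \sigma \circ z_n = \varepsilon_Z \circ F(z_{n+1}) \circ \sigma_n = z_{n+1} \circ \varepsilon_{X_{n+1}} \circ \sigma_n = z_{n+1} \circ X_{\delta_n} = z_n.
\]
So $\varepsilon_Z \circ \sigma = \id_Z$, and $z_0: Y \to Z$ is the required morphism.
\end{proof}
\begin{proposition}
\label{through-coalgebra}
Let $\lambda$ be uncountable and let $\K$ be locally $\lambda$-presentable. Let $\RR$ be closed under transfinite cocompositions and have a replacement $(L, E, R)$ such that $E$ preserves $\lambda$-directed colimits. Let $f: A \to B$ be a morphism, and let $Lf$ factor as $A \xrightarrow{a} Y \xrightarrow{b} Ef$, where $A$ and $Y$ are $\lambda$-presentable. Then there is a commutative diagram as below, such that $Z$ is $\lambda$-presentable and $c a$ admits a coalgebra structure. In particular, $c a \in \llp{\RR}$.
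\[\begin{tikzcd}
A \arrow[r, "a"] & Y \arrow[r, "b"] \arrow[d, dashed, "c"'] & Ef \arrow[d, "Rf"] \\
& Z \arrow[r, dashed, "q"'] & B
\end{tikzcd}\]
\end{proposition}
\begin{proof}
Let $\D$ be the category of factorisations $A \xrightarrow{x} X \xrightarrow{x'} B$ of $f$. It is a slice of a coslice of $\K$, so it is locally $\lambda$-presentable \cite[Proposition 1.57]{AR}. Its directed colimits and its limits of towers are computed on the middle objects, and its terminal object has middle object $B$. As $A$ is $\lambda$-presentable, an object of $\D$ is $\lambda$-presentable if and only if its middle object is.

Define $F: \D \to \D$ by sending the above factorisation to
\[
A \xrightarrow{Lx} Ex \xrightarrow{x' \circ Rx} B,
\]
and a morphism $h$ to $E(\id_A, h)$. Then $F$ preserves $\lambda$-directed colimits, and the morphisms $Rx: Ex \to X$ form a natural transformation $\varepsilon: F \to \mathrm{Id}$. Let $(U_\alpha)$ and $\theta$ be as in Lemma \ref{coalgebra-lemma}, and write $U_\theta$ as $A \xrightarrow{j} U \xrightarrow{r} B$. All links of the tower are in $\RR$, so $r \in \RR$. Let $t$ be an algebra structure on $r$. We have a square $(j, \id_B): f \to r$, and the morphism $e = t \circ E(j, \id_B): Ef \to U$ satisfies $e \circ Lf = j$ and $r e = Rf$. So $e b$ is a morphism in $\D$ from $A \xrightarrow{a} Y \xrightarrow{Rf \circ b} B$ to $U_\theta$.

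Lemma \ref{coalgebra-lemma} now gives a morphism $c$ in $\D$ from this object to a $\lambda$-presentable object $A \xrightarrow{z} Z \xrightarrow{q} B$ at which $\varepsilon$ has a section. So $z = c a$ and $q c = Rf \circ b$. The section is a morphism $s: Z \to Ez$ with $s z = Lz$ and $Rz \circ s = \id_Z$, that is, a coalgebra structure on $z$. Finally, $z \in \llp{\RR}$ by Lemma \ref{canonical-lift}.
\end{proof}
\begin{proposition}[(ii) $\Rightarrow$ (i) in Theorem \ref{main}]
\label{hard-direction}
Let $\lambda$ be uncountable and let $\RR$ be a $\lambda$-closed, cocellularly closed class in a locally $\lambda$-presentable category $\K$. Then $\RR = \rlp{\I}$ for a set $\I$ of $\lambda$-presentable morphisms.
\end{proposition}
\begin{proof}
By Lemma \ref{cocellular-facts}(ii) and Fact \ref{purity-facts}(i), $\RR$ is the injectivity class of a set $\Ss$ of morphisms between $\lambda$-presentable objects of $\K^2$. Let $(L, E, R)$ be as in Lemma \ref{replacement-exists}. For each $u \in \Ss$ we will find a $\lambda$-presentable $z_u \in \llp{\RR}$ such that every morphism in $\rlp{\{z_u\}}$ is injective to $u$. Then $\I = \{z_u : u \in \Ss\}$ satisfies both $\RR \subseteq \rlp{\I}$ and $\rlp{\I} \subseteq \RR$.

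So let $u = (u_0, u_1): g \to h$ be in $\Ss$, where $g: A \to B$ and $h: C \to D$. As $Rg \in \RR$, the square $(Lg, \id_B): g \to Rg$ factors through $u$. This gives $b_0: C \to Eg$ and $b_1: D \to B$ with
\[
Rg \circ b_0 = b_1 h, \qquad b_0 u_0 = Lg, \qquad b_1 u_1 = \id_B.
\]
Apply Proposition \ref{through-coalgebra} to $g$ and the factorisation $Lg = b_0 u_0$. We get a $\lambda$-presentable object $Z$ and morphisms $c: C \to Z$ and $q: Z \to B$, such that $q c = b_1 h$ and $z_u := c u_0$ is in $\llp{\RR}$. Note that $q z_u = b_1 h u_0 = b_1 u_1 g = g$.

Let $p$ have the right lifting property against $z_u$, and let $(a_0, a_1): g \to p$ be any square. Then $p a_0 = a_1 g = a_1 q z_u$. So there is $d: Z \to \dom p$ with $d z_u = a_0$ and $p d = a_1 q$. As $p d c = a_1 q c = a_1 b_1 h$, we have a square $(d c, a_1 b_1): h \to p$. Its composite with $u$ is $(d z_u, a_1 b_1 u_1) = (a_0, a_1)$. So $p$ is injective to $u$.
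\end{proof}
Under Vop\v{e}nka's principle, a full subcategory of a locally presentable category that is closed under $\lambda$-directed colimits is accessible \cite[Theorem 6.17]{AR}. In that case the last statement of Theorem \ref{main} holds with accessibility replaced by closure under $\lambda$-directed colimits for some $\lambda$.
\begin{question}
Does ZFC prove that every cocellularly closed class that is closed under $\lambda$-directed colimits is accessible?
\end{question}

\section{Right classes of accessible weak factorisation systems}
\label{sec:accessible}
A weak factorisation system $(\M, \RR)$ on a locally presentable category is \emph{accessible} if there is an accessible functorial factorisation with $Lf \in \M$ and $Rf \in \RR$ for all $f$ \cite[Definition 4.1]{Ros}. This is more general than being cofibrantly generated, and the class $\RR$ need not be accessible. An example is given by the split monomorphisms and split epimorphisms of abelian groups \cite[Example 2.8]{Ros}. We show that the condition on $Lf$ can be traded for closure of $\RR$ under towers.
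\begin{theorem}
\label{accessible}
Let $\RR$ be a class of morphisms in a locally presentable category $\K$. Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The class $\RR$ is the right class of an accessible weak factorisation system.
\item The class $\RR$ has an accessible replacement and is closed under transfinite cocompositions.
\end{enumerate}
\end{theorem}
The proof uses Garner's small object argument. Let $V: \J \to \K^2$ be a functor. A \emph{coherent lifting function} for $p$ assigns a diagonal $\varphi(j, u, v)$ to each object $j$ of $\J$ and each square $(u,v): Vj \to p$. It has to satisfy $\varphi(j', u x, v y) = \varphi(j, u, v) \circ y$ whenever $(x,y)$ is the image of a morphism $j' \to j$.
\begin{fact}[{\cite[Theorem 4.4]{Gar}, \cite[Proposition 16]{BG}}]
\label{garner}
If $\K$ is locally presentable and $\J$ is small, then there is an accessible weak factorisation system whose right class consists of the retracts of morphisms that admit a coherent lifting function.
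\end{fact}
\begin{proof}[Proof of Theorem \ref{accessible}]
Assume (i), and take an accessible functorial factorisation for the system. Every $r \in \RR$ gets an algebra structure by lifting against $Lr$, and every morphism $f$ with an algebra structure is a retract of $Rf$. So this factorisation is a replacement for $\RR$. Closure under transfinite cocompositions is Lemma \ref{cocellular-facts}(i).

Assume (ii), and let $(L, E, R)$ be an accessible replacement. As in the proof of \cite[Theorem 4.3]{Ros}, we consider the category $\C$ of pairs $(f, s)$, where $s$ is a coalgebra structure on $f$. A morphism $(f', s') \to (f, s)$ is a square $(x,y): f' \to f$ with $E(x,y) \circ s' = s y$. The forgetful functor $\C \to \K^2$ creates colimits. The category $\C$ is an equifier in an inserter of accessible functors, so it is accessible \cite[Section 2.H]{AR}. Hence there is a small full subcategory $\J \subseteq \C$ such that every object of $\C$ is a colimit of a diagram in $\J$. Let $\RR'$ be the right class given by Fact \ref{garner} for $\J \to \K^2$. We show that $\RR = \RR'$.

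If $t$ is an algebra structure on $r$, then $\varphi((f,s), u, v) = t \circ E(u,v) \circ s$ defines a coherent lifting function for $r$, by Lemma \ref{canonical-lift} and functoriality of $E$. So $\RR \subseteq \RR'$.

Suppose that $p$ has a coherent lifting function, let $(f, s)$ be in $\C$, and consider a square $f \to p$. Write $(f,s)$ as a colimit of objects $(f_i, s_i)$ of $\J$. The chosen diagonals for the squares $f_i \to f \to p$ form a cocone on the objects $\cod f_i$, and so they induce a diagonal for the given square. It follows that every morphism in $\RR'$ has the right lifting property against every morphism that admits a coalgebra structure.

Now let $p: A \to B$ be in $\RR'$. Choose an uncountable $\lambda$ such that $\K$ is locally $\lambda$-presentable, $E$ preserves $\lambda$-directed colimits, and $A$ and $Ep$ are $\lambda$-presentable. Apply Proposition \ref{through-coalgebra} with $Y = Ep$, $a = Lp$, and $b = \id$. We get $c: Ep \to Z$ and $q: Z \to B$, such that $q c = Rp$ and $z = c \circ Lp$ admits a coalgebra structure. The square $(\id_A, q): z \to p$ has a diagonal $d$. Then $d c \circ Lp = \id_A$ and $p d c = Rp$. So $d c$ is an algebra structure on $p$, and $p \in \RR$.
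\end{proof}

\section{Right classes in model categories and cotorsion pairs}
\label{sec:applications}
A \emph{combinatorial model structure} on a locally presentable category consists of classes $\C$, $\W$, and $\F$ with the following properties. The class $\W$ is closed under retracts and has the $2$-out-of-$3$ property, and $(\C, \F \cap \W)$ and $(\C \cap \W, \F)$ are cofibrantly generated weak factorisation systems.
\begin{theorem}
\label{model}
Let $\W$ and $\F$ be classes of morphisms in a locally presentable category. They are the weak equivalences and the fibrations of a combinatorial model structure if and only if the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The class $\W$ has the $2$-out-of-$3$ property.
\item The classes $\F$ and $\F \cap \W$ are cocellularly closed.
\item Every morphism is of the form $p w$ with $w \in \W$ and $p \in \F$.
\item The classes $\W$ and $\F$ are accessible.
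\end{enumerate}
\end{theorem}
\begin{proof}
The weak equivalences of a combinatorial model category form an accessible class \cite[Corollary A.2.6.6]{Lur}. The necessity of the other conditions is clear from the easy direction of Theorem \ref{main}.

Assume (1)--(4). Then $\F \cap \W$ is accessible as well, and $\W$ is closed under retracts. Put $\C = \llp{(\F \cap \W)}$. By Theorem \ref{main}, both $(\C, \F \cap \W)$ and $(\llp{\F}, \F)$ are cofibrantly generated weak factorisation systems. It remains to show that $\llp{\F} = \C \cap \W$.

Let $f \in \llp{\F}$. Clearly $f \in \C$. Write $f = p w$ as in (3). Lifting $f$ against $p$ shows that $f$ is a retract of $w$, so $f \in \W$. Conversely, let $f \in \C \cap \W$ and write $f = p i$ with $i \in \llp{\F}$ and $p \in \F$. We have just seen that $i \in \W$, so $p \in \W$ by (1). Lifting $f$ against $p$ shows that $f$ is a retract of $i$, so $f \in \llp{\F}$.
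\end{proof}
\begin{remark}
If only finite towers are allowed in (2), then (1)--(3) are the axioms of a \emph{weak fibration category} of Barnea and Schlank \cite{BS}, a relative of Brown's categories of fibrant objects \cite{Bro}. Barnea and Schlank obtain cofibrations by passing to the category of pro-objects. Theorem \ref{model} says that, under the accessibility condition (4), cofibrations exist in the category itself exactly when fibrations and trivial fibrations are closed under all towers.
\end{remark}
We turn to modules over a fixed ring. For a class $\Ss$ of modules, $\Ss^\perp$ is the class of modules $B$ with $\Ext^1(S, B) = 0$ for all $S \in \Ss$. A class $\B$ is \emph{closed under cofiltrations} if $X_\gamma \in \B$ for every smooth tower $(X_\alpha)_{\alpha \leq \gamma}$ with $X_0 = 0$ whose links are surjective with kernels in $\B$. The dual of Eklof's lemma says that $\Ss^\perp$ is closed under cofiltrations \cite[Proposition 18]{ET}. It has the following converse.
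\begin{theorem}
\label{cotorsion}
Let $\B$ be a class of modules. Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a set $\Ss$ of modules such that $\B = \Ss^\perp$.
\item The class $\B$ contains the injective modules, is closed under cofiltrations, and is $\lambda$-closed for some $\lambda$.
\end{enumerate}
If $\lambda$ in (ii) is uncountable then $\Ss$ can be chosen to consist of $\lambda$-presentable modules.
\end{theorem}
\begin{proof}
For (i) $\Rightarrow$ (ii), write each $S \in \Ss$ as $P_S / K_S$ with $P_S$ free. Then $\Ss^\perp$ is the class of modules injective to the inclusions $K_S \to P_S$. So it contains the injective modules and is $\lambda$-closed for large $\lambda$. Closure under cofiltrations was recalled above.

Assume (ii), with $\lambda$ uncountable. Let $\RR$ be the class of surjections with kernel in $\B$. It is closed under pullbacks. Given a smooth tower $(X_\alpha)_{\alpha \leq \gamma}$ with links in $\RR$, the morphism $X_\gamma \to X_0$ is surjective. The kernels of the morphisms $X_\alpha \to X_0$ form a smooth tower that starts at $0$ and has surjective links with kernels in $\B$. So $\RR$ is cocellularly closed. The kernel and cokernel functors preserve $\lambda$-directed colimits, and so they preserve $\lambda$-pure morphisms by Fact \ref{purity-facts}(iii). It follows that $\RR$ is $\lambda$-closed.

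By Theorem \ref{main} we have $\RR = \rlp{\I}$ for a set $\I$ of $\lambda$-presentable morphisms. Each $i \in \I$ lifts against $Q \to 0$ for every injective $Q$, so $i$ is a monomorphism. Let $\Ss$ be the set of cokernels of the members of $\I$. For $S \in \Ss$, the morphism $0 \to S$ is a pushout of a member of $\I$. So every extension of $S$ by a module in $\B$ splits, and $\B \subseteq \Ss^\perp$. If $B \in \Ss^\perp$ then $B$ is injective to every member of $\I$. So $B \to 0$ is in $\RR$, and $B \in \B$.
\end{proof}
\begin{corollary}
A torsion class of modules is a $1$-tilting class if and only if it contains the injective modules and is closed under pure submodules and cofiltrations.
\end{corollary}
\begin{proof}
A $1$-tilting class is of the form $\{T\}^\perp$, and it is closed under pure submodules by \cite{BH}. Conversely, torsion classes are closed under directed colimits. So a torsion class with the stated properties is of the form $\Ss^\perp$ for a set $\Ss$, by Theorem \ref{cotorsion}. It is then special preenveloping \cite[Theorem 10]{ET}, and special preenveloping torsion classes are $1$-tilting \cite{ATT}.
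\end{proof}

\section{The length of the towers and the size of the generators}
\label{sec:examples}
Both examples live in the category of presheaves on a dense linear order $P$. They are non-additive versions of the almost surjections and almost isomorphisms of \cite{GR}, and the second one is in the spirit of \cite{Kel}. For a presheaf $X$, $s \leq t$, and $x \in X(t)$, we write $x|s \in X(s)$ for the restriction. Let $h_t$ be the presheaf represented by $t$. Let $D_t$ be the subobject of the terminal presheaf that is non-empty exactly at the $s < t$. We consider two conditions on a morphism $p: X \to Y$.
\begin{enumerate}[label=(\alph*)]
\item For all $s < t$ and $y \in Y(t)$ there is $x \in X(s)$ with $p(x) = y|s$.
\item For all $s < t$ and $x, x' \in X(t)$ with $p(x) = p(x')$ we have $x|s = x'|s$.
\end{enumerate}
Condition (a) is injectivity to the squares $(\emptyset \to h_t) \to (h_s \to h_t)$. Condition (b) is injectivity to the squares $(h_t + h_t \to h_t) \to (h_t +_{h_s} h_t \to h_t)$. So each of them defines an $\aleph_0$-injectivity class.
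\begin{theorem}
\label{long-towers}
For every infinite cardinal $\kappa$ there is a presheaf category with an $\aleph_0$-closed class $\RR$ of morphisms that is closed under products, pullbacks, and transfinite cocompositions of length at most $\kappa$, but is not of the form $\rlp{\X}$ for any class $\X$.
\end{theorem}
\begin{proof}
Let $P$ be a $\kappa^+$-saturated dense linear order without endpoints, and let $\RR$ be the class defined by (a). It is closed under pullbacks, and as an $\aleph_0$-injectivity class it is $\aleph_0$-closed and closed under products.

Let $(X_\alpha)_{\alpha \leq \gamma}$ be a smooth tower with links in $\RR$, where $\gamma \leq \kappa$. Let $s < t$ and $x_0 \in X_0(t)$. By saturation there is a strictly decreasing sequence $(t_\alpha)_{\alpha \leq \gamma}$ with $t_0 = t$ and $t_\gamma > s$. We choose $x_\beta \in X_\beta(t_\beta)$ recursively, so that $x_\beta$ maps to $x_\alpha | t_\beta$ for all $\alpha < \beta$. At successor stages we use (a). At a limit stage $\beta$, the family $(x_\alpha | t_\beta)_{\alpha < \beta}$ is an element of $X_\beta(t_\beta)$. In the end $x_\gamma | s$ maps to $x_0 | s$. So $X_\gamma \to X_0$ is in $\RR$.

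By Lemma \ref{cocellular-facts}(i), it remains to find a longer tower under which $\RR$ is not closed. For a presheaf $X$ let
\[
GX = \coprod_{t \in P,\ x \in X(t)} D_t.
\]
There is a morphism $GX \to X$ that sends the element of the summand $(t,x)$ at $s < t$ to $x|s$, and this morphism is in $\RR$. Consider the smooth tower with $V_0 = 1$ and $V_{\alpha+1} = G V_\alpha$, of length $\gamma = |P|^+$. Suppose that $V_\gamma(s)$ has an element, with images $x_\alpha \in V_\alpha(s)$. The element $x_{\alpha+1}$ lies in a summand $(t_\alpha, z_\alpha)$, where $s < t_\alpha$, $z_\alpha \in V_\alpha(t_\alpha)$, and $z_\alpha | s = x_\alpha$. For $\alpha < \beta < \gamma$, the image of $z_\beta$ in $V_{\alpha+1}(t_\beta)$ restricts to $x_{\alpha+1}$. So it lies in the summand $(t_\alpha, z_\alpha)$, which forces $t_\beta < t_\alpha$. Thus $\alpha \mapsto t_\alpha$ is an injection of $|P|^+$ into $P$, a contradiction. So $V_\gamma$ is empty, and $V_\gamma \to V_0$ is not in $\RR$.
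\end{proof}
Taking $\F = \RR$ and $\W$ to be the class of all morphisms shows that the length of the towers cannot be bounded in Theorem \ref{model} either. The last example shows that Theorem \ref{main} fails for $\lambda = \aleph_0$.
\begin{theorem}
\label{finite-generators}
In the category of presheaves on $\mathbb{Q}$ there is an $\aleph_0$-closed, cocellularly closed class that is not of the form $\rlp{\I}$ for any set $\I$ of finitely presentable morphisms.
\end{theorem}
\begin{proof}
Let $\RR$ be the class defined by (a) and (b) together. It is $\aleph_0$-closed. We claim that $p: X \to Y$ is in $\RR$ if and only if $\Hom(D_t, p)$ is bijective for all $t$, where $\Hom(D_t, X) = \lim_{s < t} X(s)$. Bijectivity clearly implies (a) and (b). Conversely, (b) gives injectivity. Given a compatible family $(y_s)_{s < t}$ in $Y$ and $s < t$, choose $s < s' < t$. By (a) and density, $y_{s'}$ has a preimage $x'$, and we put $x_s = x'|s$. By (b) this does not depend on the choices, so $(x_s)_{s < t}$ is a compatible family over $(y_s)_{s < t}$. This proves the claim, and it follows that $\RR$ is cocellularly closed.

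As $\emptyset \to 1$ is not in $\RR$, it suffices to show that every finitely presentable $i: A \to B$ in $\llp{\RR}$ is an isomorphism. The presheaves $A$ and $B$ are finite colimits of representables $h_t$, with $t$ in some finite set $T$. So they are empty above $T$, and their restriction maps from $s'$ to $s \leq s'$ are bijective if no $t \in T$ satisfies $s \leq t < s'$. If $i$ is not an isomorphism, there is therefore a largest $t$ for which $i_t$ is not bijective.

Factor $i$ as $A \to C \xrightarrow{q} B$, where $C(s) = A(s)$ for $s \geq t$ and $C(s) = B(s)$ for $s < t$. The component $q_s$ is bijective for all $s \neq t$. So for any $s < s'$ at least one of $q_s$ and $q_{s'}$ is bijective, which implies (a) and (b). Thus $q \in \RR$, and the square $(A \to C, \id_B): i \to q$ has a diagonal. Its component at $t$ is an inverse of $i_t$, a contradiction.
\end{proof}

\end{document}
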